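# A short proof of global existence of renormalised solutions for reaction–diffusion systems with nonlinear diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fellner, Fischer, Kniely and Tang proved that reaction–diffusion systems with an entropy inequality and diffusion exponents $0<m_i<2$ have global renormalised solutions, with no growth condition on the reactions. We give a short proof under the same hypotheses. It uses no defect measures and no chain rule for equations with measure data. The solution satisfies the entropy inequality and the conservation laws. The original preprint also asserts these two laws for *every* renormalised solution. We prove this for equal exponents and show by a counterexample that it is false in general.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, $Q_T=\Omega\times(0,T)$ and $\mathbb R^I_+=[0,\infty)^I$. For $d_i>0$ and $0<m_i<2$ consider
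$$
\partial_tu_i-d_i\Delta u_i^{m_i}=f_i(u),\qquad \nabla u_i^{m_i}\cdot\nu=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0. \tag{1}
$$
We make the assumptions of [1].

- **(F1)** $f:\mathbb R_+^I\to\mathbb R^I$ is locally Lipschitz.
- **(F2)** $f_i(z)\ge0$ whenever $z_i=0$.
- **(F3)** For some $\mu\in\mathbb R^I$, $\ r(z):=\sum_if_i(z)(\log z_i+\mu_i)\le C\sum_i(1+z_i\log z_i)$.

Here $\log0=-\infty$ and $0\cdot\infty=0$. By (F1) and (F2), on each bounded set there is $L$ with
$$
f_i(z)\ge-Lz_i. \tag{2}
$$
In particular $r:\mathbb R^I_+\to[-\infty,\infty)$ is upper semicontinuous. Put
$$
h(z)=c_0+\sum_iz_i(\log z_i+\mu_i-1),
$$
with $c_0$ so large that $h(z)\ge1+|z|$. Then (F3) gives $r\le C_0h$ for some $C_0\ge0$.

Write $a_i=m_i/2\in(0,1)$. All gradients are expressed through $p_i=\nabla u_i^{a_i}$:
$$
J_i:=2d_iu_i^{a_i}p_i,\qquad \nabla u_i:=a_i^{-1}u_i^{1-a_i}p_i,\qquad D(u):=\sum_i\frac{4d_i}{m_i}|p_i|^2 .
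$$
Thus $J_i$ stands for $d_i\nabla u_i^{m_i}$, and
$$
|J_j\cdot\nabla u_k|\le Cu_j^{a_j}u_k^{1-a_k}|p|^2. \tag{3}
$$

Call $\xi\in C^\infty(\mathbb R^I_+)$ *admissible* if its gradient has compact support. Then $\xi(u)$ is a $C^1$ Lipschitz function of $(u_i^{a_i})_i$. Hence $\nabla\xi(u)=\sum_k\partial_k\xi(u)\nabla u_k$ and $|\nabla\xi(u)|\le C_\xi|p|$.

Given $T>0$ and $\psi\in C^\infty(\overline\Omega\times[0,\infty))$, set
$$
\Lambda(w)=\int_\Omega w(T)\psi(T)-\int_\Omega w(0)\psi(0)-\int_{Q_T}w\,\partial_t\psi .
$$

**Definition** ([1, Definition 1.1]). A function $u\ge0$ is a *renormalised solution* of (1) if $u\in L^\infty(0,T;L^1)$ and $p\in L^2(Q_T)$ for all $T$, and if, with $u(0):=u_0$,
$$
\Lambda(\xi(u))=\sum_i\int_{Q_T}\Big(f_i(u)\,\psi\,\partial_i\xi(u)-J_i\cdot\nabla\big(\psi\,\partial_i\xi(u)\big)\Big) \tag{R}
$$
for all admissible $\xi$, all $\psi$ and a.e. $T>0$.

### 1.2 Results

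The *entropy inequality* is
$$
\int_\Omega h(u(T))+\int_s^T\!\!\int_\Omega\big(D(u)-r(u)\big)\le\int_\Omega h(u(s)), \tag{E}
$$
for all $s<T$ outside a null set of times that does not contain $0$. The *conservation laws* are
$$
\int_\Omega q\cdot u(t)=\int_\Omega q\cdot u_0\quad\text{for a.e. }t,\text{ whenever }q\in\mathbb R^I\text{ and }q\cdot f\equiv0. \tag{M}
$$

**Theorem 1.** Assume (F1)–(F3), and let $u_0\ge0$ satisfy $h(u_0)\in L^1(\Omega)$.

- **(a)** Problem (1) has a global renormalised solution.
- **(b)** The solution can be chosen to satisfy (E) and (M).
- **(c)** If $m_1=\dots=m_I$, every renormalised solution satisfies (E) and (M).

**Theorem 2.** There are a system (1) satisfying (F1)–(F3), with $d=1$, $m=(1,\frac16,1,1,1)$ and $r\le0$, and a renormalised solution with smooth positive initial data, for which both (E) and (M) fail.

Theorem 1 is the main theorem of [1] (Theorem 1.2 there), with three necessary corrections.

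1. In [1], (E) and (M) are claimed for every renormalised solution and all exponents. Theorem 2 disproves this. The proof in [1] treats as bounded an expression that has size $s^{(m_i-m_j)/2}$ when all $u_k=s\to\infty$.
2. The constant $4d_i/m_i$ in $D$ is printed there as $4d_i/m_i^2$. For $m_i\ge1$ ours is the stronger. For $m_i<1$ the printed one is too large, since smooth positive solutions give equality in (E).
3. It is also claimed there that $\int_s^T\!\int_\Omega(r-D)\le0$. This is immediate if $r\le0$, but fails for $I=1$, $f(z)=z$, $\mu=0$, $u=e^t$.

These comments concern the arXiv text of September 2021. I have not compared the body of the journal version, whose abstract no longer speaks of "all" renormalised solutions.

### 1.3 Previous work and what is new

Fischer proved existence for linear diffusion in [2], and (E) and (M) for all renormalised solutions of such systems in [3]. His method was extended to cross-diffusion [4], energy–reaction–diffusion systems [5], problem (1) [1], and interface problems [6]. Lankeit and Winkler [7] treat nonlinear diffusion with a different solution concept and a growth condition on cross-absorption. The proof in [1] is the only one of Theorem 1(a) that I know.

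That proof has three main stages. It constructs exponent-dependent truncations with eight properties. It derives limit equations containing defect measures, and shows by a level-set decomposition that these measures become small. It then applies Fischer's chain rule for equations with measure data [2, Lemma 4] and removes the truncation in a further limit.

We keep Fischer's idea of truncating before renormalising, and simplify the argument in three ways.

- **We smooth with the Neumann resolvent before taking the limit.** Only the ordinary chain rule is then needed. No measures appear, and the Lipschitz boundary needs no separate treatment.
- **One explicit truncation works for all exponents.** Its error is pointwise at most $C\varepsilon|p|^2$, so no level-set decomposition is needed. It also leaves $\xi$ unchanged, so the terms of (R) need no further passage to the limit.
- **The approximate solutions are bounded away from zero.** One fixed-point argument constructs them, and no degenerate equation has to be solved.

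The truncation is modelled on Pierre's $T_k(u_i+\eta\sum_{j\ne i}u_j)$ [8], with a logarithmic cut-off as in [3]. The observation that the species must be weighted unequally is from [1].

Section 2 is the entire existence proof. Section 3 proves (b) and (c). Section 4 contains the counterexample and is not used in Theorem 1.

Besides textbook facts (linear parabolic equations, Schauder's theorem, Sobolev-type inequalities), we use only the Aubin–Lions–Simon lemma [10, Corollary 4]:

> Let $k\ge1$. A sequence bounded in $L^2(0,T;H^1(\Omega))$, with time derivatives bounded in $L^1(0,T;H^k(\Omega)')$, is relatively compact in $L^2(Q_T)$.

Throughout, $\chi$ is a smooth nonincreasing function with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

## 2. Existence

### 2.1 Approximate solutions

Let $f^n(z)=\chi(|z|/n)f(z)$ and $u^n_{0,i}=\min\{n,\max\{1/n,u_{0,i}\}\}$. Then $f^n$ is bounded, and $f_i^n(z)\ge-L_nz_i$ by (2). Put $\beta(t)=e^{-L_nt}/n$. Let $k_i(s)=d_im_is^{m_i-1}$ on $[\beta(n),2n]$, extended continuously to $\mathbb R$ by constants.

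For $w\in L^2(Q_n)^I$, solve the linear, uniformly parabolic Neumann problems
$$
\partial_tu_i-\operatorname{div}(k_i(w_i)\nabla u_i)=f^n_i(w_+),\qquad u(0)=u_0^n .
$$
The solutions lie in a fixed bounded subset of $W=L^2(0,n;H^1)\cap H^1(0,n;(H^1)')$, hence in a compact subset of $L^2(Q_n)$. The map $w\mapsto u$ is continuous, by weak compactness and uniqueness for the linear problem. Schauder's theorem gives a fixed point $u^n$.

Where $u_i^n>2n$, the reaction vanishes. Where $u_i^n<\beta$, we have $\beta'-f_i^n(u^n_+)\le0$. Testing with $(u_i^n-2n)_+$ and $(\beta-u_i^n)_+$ therefore gives $\beta(n)\le u_i^n\le2n$. So $u^n$ solves (1) on $Q_n$ with data $f^n,u_0^n$.

For $\xi$ smooth on $(0,\infty)^I$ and $\eta\in H^1\cap L^\infty(\Omega)$, testing with $\eta\,\partial_j\xi(u^n)$ gives
$$
\frac d{dt}\int_\Omega\xi(u^n)\eta=\sum_j\int_\Omega\partial_j\xi(u^n)\big(f_j^n(u^n)\eta-J_j^n\cdot\nabla\eta\big)-\sum_{j,k}\int_\Omega\eta\,\partial_{jk}\xi(u^n)\,J_j^n\cdot\nabla u_k^n. \tag{4}
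$$
The chain rule in time is justified by mollifying $u^n$ in $t$: the mollifications converge in $W$ and take values in the same box.

Take $\xi=h$, $\eta=1$, and write $r_n=\chi(|z|/n)\,r\le C_0h$. Then
$$
\int_\Omega h(u^n(T))+\int_s^T\!\!\int_\Omega\big(D(u^n)-r_n(u^n)\big)=\int_\Omega h(u^n(s)). \tag{5}
$$
Since $h(u_0^n)\le h(u_0)+C$, Gronwall's lemma yields, for $n\ge T$,
$$
\sup_{t\le T}\int_\Omega h(u^n(t))+\int_{Q_T}|p^n|^2\le C_T. \tag{6}
$$

### 2.2 Compactness

Let $\xi$ be admissible. By (3), (4) and (6), $\xi(u^n)$ is bounded in $L^2(0,T;H^1)$, and its time derivative is bounded in $L^1(0,T;(H^k)')$ for an integer $k>d/2$. So $\xi(u^n)$ is relatively compact in $L^2(Q_T)$.

Pass to a diagonal subsequence along which $\chi(|u^n|/N)$ and $u^n\chi(|u^n|/N)$ converge a.e. in $\Omega\times(0,\infty)$ for every $N\in\mathbb N$. By Fatou's lemma, $\liminf|u^n|<\infty$ a.e. At such a point choose $N>\liminf|u^n|$. Then $\chi(|u^n|/N)\to1$, so $u^n$ converges. With (6) and Poincaré's inequality we obtain
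$$
u^n\to u\ \text{ a.e.},\qquad h(u)\in L^\infty(0,T;L^1),\qquad (u_i^n)^{a_i}\rightharpoonup u_i^{a_i}\ \text{ in }L^2(0,T;H^1). \tag{7}
$$

### 2.3 The truncation

For $0<\varepsilon<1$ let
$$
\theta(s)=\int_0^s\chi(\varepsilon\log\tau)\,d\tau. \tag{8}
$$
This function is nondecreasing and concave. It equals $s$ for $s\le e^{1/\varepsilon}$, is constant for $s\ge e^{2/\varepsilon}$, and satisfies $(1+s)|\theta''(s)|\le C\varepsilon$.

Given $1\le M\le e^{1/\varepsilon}$, put $\sigma(s)=(1-\chi(s/M))\log s\ge0$ and
$$
\varphi_i(z)=\theta(\rho_i(z)),\qquad \rho_i(z)=z_i+\varepsilon\sum_j\sigma(z_j).
$$
Each $\varphi_i$ is admissible, because $\rho_i\to\infty$ as $|z|\to\infty$. Clearly
$$
\varphi(z)=z\ \text{ on }[0,M]^I,\qquad z_i\ge M\ \Rightarrow\ \varphi_i(z)\ge M. \tag{9}
$$
Moreover
$$
z_j^{a_j}z_k^{1-a_k}|\partial_{jk}\varphi_i(z)|\le C_M\,\varepsilon. \tag{10}
$$
Indeed, $\partial_{jk}\varphi_i=\theta''(\rho_i)\,\partial_j\rho_i\,\partial_k\rho_i+\varepsilon\,\theta'(\rho_i)\sigma''(z_j)\delta_{jk}$. The second term obeys (10) because $s\sigma''(s)$ is bounded. Since $(1+s)\sigma'(s)$ is bounded,
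$$
z_j^{a_j}|\partial_j\rho_i|\le C_M(1+z_i)^{a_i},\qquad z_k^{1-a_k}|\partial_k\rho_i|\le C_M(1+z_i)^{1-a_i}.
$$
As $(1+z_i)|\theta''(\rho_i)|\le C\varepsilon$, the first term obeys (10) as well.

### 2.4 Passage to the limit

Fix an admissible $\xi$, a test function $\psi$, and a time $T$ at which $u^n(T)\to u(T)$ a.e. Choose $M\ge1$ so that the gradient of $\xi$ is supported in $[0,M)^I$, and take any $\varepsilon\in(0,1)$ with $e^{1/\varepsilon}\ge M$. Put $v^n=\varphi(u^n)$ and $v=\varphi(u)$. Below, $C$ is independent of $n$, $\varepsilon$ and $\delta$.

By (4), together with (3), (6) and (10),
$$
\partial_tv_i^n=A_i^n+e_i^n,\qquad \|e_i^n\|_{L^1(Q_T)}\le C\varepsilon,
$$
where
$$
\langle A_i^n,\eta\rangle=\sum_j\int_\Omega\partial_j\varphi_i(u^n)\big(f_j^n(u^n)\eta-J_j^n\cdot\nabla\eta\big).
$$
The coefficients $\partial_j\varphi_i(u^n)f^n_j(u^n)$ and $\partial_j\varphi_i(u^n)(u_j^n)^{a_j}$ converge boundedly a.e., and $p^n\rightharpoonup p$ in $L^2$. Hence $A_i^n\rightharpoonup A_i$ in $L^2(0,T;(H^1)')$, where $A_i$ is the same expression formed with $u$ and $f$.

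Let $R=(1-\delta\Delta)^{-1}:(H^1)'\to H^1$ be the Neumann resolvent, defined for $\delta>0$ by
$$
\int_\Omega\big(\eta\,Rg+\delta\,\nabla\eta\cdot\nabla Rg\big)=\langle g,\eta\rangle\qquad(\eta\in H^1).
$$
It is symmetric. By the weak maximum principle it preserves positivity and is a contraction on $L^\infty$; by duality it extends to a contraction on $L^1$. Expanding in Neumann eigenfunctions shows that it is a contraction on $H^1$ and converges there strongly to the identity as $\delta\to0$.

Now $\partial_tRv^n=RA^n+Re^n$ belongs to $L^1(Q_T)$, so the ordinary chain rule applies to $\xi(Rv^n)$. Since $\|Re_i^n\|_{L^1}\le C\varepsilon$, it gives
$$
\Big|\Lambda(\xi(Rv^n))-\sum_i\int_0^T\big\langle A_i^n,R\big(\psi\,\partial_i\xi(Rv^n)\big)\big\rangle\Big|\le C\varepsilon. \tag{11}
$$

First let $n\to\infty$. We have $v^n\to v$ in $L^2(Q_T)$, and in $L^2(\Omega)$ at the times $0$ and $T$. Since $R$ maps $L^2$ boundedly into $H^1$, the functions $R(\psi\,\partial_i\xi(Rv^n))$ converge strongly in $L^2(0,T;H^1)$. So (11) holds for $v$ and $A_i$.

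Next let $\delta\to0$. Since $v\in L^2(0,T;H^1)$, we have $Rv\to v$ in this space, and therefore $R(\psi\,\partial_i\xi(Rv))\to\psi\,\partial_i\xi(v)$ in it too. Also $Rv\to v$ in $L^2(\Omega)$ at the times $0$ and $T$. Thus
$$
\Big|\Lambda(\xi(v))-\sum_i\int_0^T\langle A_i,\psi\,\partial_i\xi(v)\rangle\Big|\le C\varepsilon. \tag{12}
$$

The function $\xi$ is constant outside $[0,M)^I$. So (9) gives $\xi(v)=\xi(u)$ and $\partial_i\xi(v)=\partial_i\xi(u)$. The function $\psi\,\partial_i\xi(u)$ and its gradient vanish unless $u\in[0,M)^I$, and there $\partial_j\varphi_i(u)=\delta_{ij}$. Hence the expression in (12) is exactly the difference of the two sides of (R). It does not depend on $\varepsilon$, so it is zero. This proves Theorem 1(a). ∎

## 3. The entropy inequality and the conservation laws

### 3.1 Proof of Theorem 1(b)

If $q\cdot f\equiv0$, then $\int_\Omega q\cdot u^n(t)=\int_\Omega q\cdot u_0^n$. By (6), (7) and Vitali's theorem, $u^n(t)\to u(t)$ in $L^1(\Omega)$ for a.e. $t$. This gives (M).

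For (E) we must exclude concentration of entropy. We use a superharmonic test function, in the spirit of the duality method of [9].

**Lemma 3.** For every $T$, $\ h(u^n)\to h(u)$ in $L^1(Q_T)$.

*Proof.* The entropy flux is a gradient: $\sum_i\partial_ih(u^n)J_i^n=\nabla Z^n$, where
$$
Z^n=\sum_id_im_i\int_{e^{-\mu_i}}^{u_i^n}s^{m_i-1}(\log s+\mu_i)\,ds\ \ge0 .
$$
The function $y^n=\sum_i(u_i^n)^{a_i}$ is bounded in $L^\infty(0,T;L^1)\cap L^2(0,T;H^1)$. By the Gagliardo–Nirenberg inequality it is bounded in $L^{2+2/d}(Q_T)$. Since $Z^n\le C(1+y^n)^{2+1/d}$,
$$
\omega(K):=\sup_n\Big(\int_\Omega(h(u_0^n)-K)_++\int_{Q_T}(Z^n-K)_+\Big)\to0\qquad(K\to\infty).
$$

Fix $n$, $\lambda>0$ and $t\le T$ with $y^n(t)\in H^1$. Let $\phi$ have least $H^1$ norm among the functions that are at least $1$ a.e. on $\{y^n(t)>\lambda\}$. Comparing $\phi$ with its truncation, with $y^n(t)/\lambda$, and with $\phi+\tau w$ for $\tau\downarrow0$ gives
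$$
0\le\phi\le1,\qquad \|\phi\|_{H^1}\le\frac{\|y^n(t)\|_{H^1}}{\lambda},\qquad -\int_\Omega\nabla w\cdot\nabla\phi\le\int_\Omega w\phi\quad(0\le w\in H^1).
$$
Apply (4) with $\xi=h$ and $\eta=\phi$, and take $w=Z^n(s)$. This yields
$$
\frac d{ds}\int_\Omega h(u^n)\phi\le\int_\Omega\big(Z^n+C_0h(u^n)\big)\phi .
$$
By Gronwall's lemma,
$$
\int_{\{y^n(t)>\lambda\}}h(u^n(t))\le C\Big(\int_\Omega h(u_0^n)\phi+\int_{Q_T}Z^n\phi\Big)\le C\Big(\omega(K)+\frac K\lambda\|y^n(t)\|_{H^1}\Big).
$$
Integrate in $t$, then let $\lambda\to\infty$ and $K\to\infty$ in this order. Since $h(u^n)\le C_\lambda$ on $\{y^n\le\lambda\}$, the sequence $h(u^n)$ is uniformly integrable. Vitali's theorem concludes the proof. ∎

Along a subsequence, $\int_\Omega h(u^n(t))\to\int_\Omega h(u(t))$ for a.e. $t$, and also for $t=0$. Let $n\to\infty$ in (5). For the term $D$, use weak lower semicontinuity. For the reaction term, apply Fatou's lemma to $C_0h(u^n)-r_n(u^n)\ge0$, using Lemma 3 and the upper semicontinuity of $r$. The result is (E). ∎

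### 3.2 Proof of Theorem 1(c)

This is the argument of [3] and [1], which is valid for equal exponents. Let all $a_i=a$, and let $u$ be any renormalised solution. Put $h_\delta(z)=h(z_1+\delta,\dots,z_I+\delta)$ for $0<\delta\le1$. Use (R) with $\psi=1$ and $\xi=\theta\circ h_\delta$, where $\theta$ is given by (8) and $\varepsilon,\delta$ run through sequences tending to zero. We have
$$
z_j^az_k^{1-a}|\partial_jh_\delta\,\partial_kh_\delta|\le C(2+|z|)\log^2(2+|z|)\le Ch_\delta\log(1+h_\delta)
$$
and $s\log(1+s)|\theta''(s)|\le C\mathbf 1_{\{s\ge e^{1/\varepsilon}\}}$. By (3), the term containing $\theta''$ is therefore at most
$$
C\int_{Q_T}|p|^2\mathbf 1_{\{h_\delta(u)\ge e^{1/\varepsilon}\}},
$$
which is $o(1)$ as $\varepsilon\to0$, uniformly in $\delta$. Thus
$$
\Big[\int_\Omega\theta(h_\delta(u))\Big]_s^T+\int_s^T\!\!\int_\Omega\theta'(h_\delta(u))\sum_i\Big(\frac{4d_i}{m_i}\frac{u_i}{u_i+\delta}|p_i|^2-f_i(u)\,\partial_ih_\delta(u)\Big)\le o(1).
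$$
By (2), $f_i\,\partial_ih_\delta$ is bounded above on bounded sets, uniformly in $\delta$. Fatou's lemma as $\delta\to0$ gives
$$
\Big[\int_\Omega\theta(h(u))\Big]_s^T+\int_s^T\!\!\int_\Omega\theta'(h(u))\big(D(u)-r(u)\big)\le o(1).
$$
By concavity, $\theta'(h)r\le C_0\theta(h)$. Gronwall's lemma with $s=0$ bounds $\int_\Omega\theta(h(u(t)))$ uniformly in $\varepsilon$. So $h(u)\in L^\infty(0,T;L^1)$ and $r(u)_+\in L^1(Q_T)$. Monotone convergence as $\varepsilon\to0$ now gives (E).

If $q\cdot f\equiv0$, replacing $\mu$ by $\mu+kq$ with $k\in\mathbb Z$ leaves $r$ unchanged. So (E) with $s=0$ bounds $k\int_\Omega q\cdot(u(T)-u_0)$ from above, independently of $k$. This forces (M). ∎

## 4. Proof of Theorem 2

The idea is that (R) does not see a point mass appearing at a single instant. A slowly diffusing species can spread such a mass with finite dissipation $\int D$ if a faster species transports it.

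Let $\Omega=(-\frac\pi2,\frac\pi2)$, $d_i=1$, $\mu=0$ and $m=(1,\frac16,1,1,1)$. We construct $u$ for $|t|\le t_0$, with $t_0$ small, and define $f$ afterwards.

### Step 1: the functions

Let $P(y)=\exp(-1/(1-y^2))$ for $|y|<1$ and $P=0$ otherwise. On $(-1,1)$,
$$
(yP)'=P\cdot\big(1-2y^2/(1-y^2)^2\big).
$$
So there is $y_*\in(\frac12,1)$ such that $(yP)'$ has the sign of $P(y)-P(y_*)$ on $(-1,1)$. Let $\Phi\in C^3(\mathbb R)$ be positive on $(-2,2)$ and equal to $(2-|y|)_+^4$ for $|y|\ge\frac12$.

For $t>0$ put $\ell=t^{3/4}$, $y=x/\ell$ and $N=1-8\kappa t^{1/8}$, where $\kappa>0$ is fixed below. We only use times at which $N\ge\frac12$ and $2\ell\le1$. Define
$$
u_2=1+N\ell^{-1}P(y),\qquad u_3=3+t^{-1/6}\Phi(y),\qquad u_4=2-t,\qquad u_5=2+e^{-t}\sin x,
$$
$$
g=\partial_tu_2-\partial_x^2u_2^{1/6},\qquad F=\partial_tu_3-\partial_x^2u_3 .
$$
Differentiation shows that $g=G_{xx}-S$, where
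$$
G=\tfrac34Nt^{-1/4}\int_y^\infty sP(s)\,ds+1-u_2^{1/6},\qquad S=\kappa t^{-13/8}P(y).
$$
Both functions vanish for $|x|\ge\ell$.

For $0<\gamma<1$ we have $|P'|+|P''|\le C_\gamma P^{1-\gamma/2}$. So the first two $y$-derivatives of $\ell^\gamma u_2^\gamma=(\ell+NP)^\gamma$ are bounded uniformly in $t$. Consequently
$$
g=-\tfrac34t^{-7/4}(yP)'+O(t^{-13/8}),\qquad |G|+\ell|G_x|+t|G_t|\le Ct^{-1/4}. \tag{13}
$$

Let $b$ and $w$ be given by Duhamel's formula for the Neumann heat equation, with zero data at $t=0$ and sources $S$ and $G_t$ respectively. For a constant $K$, set
$$
u_1=K+2(G+b-w),\qquad\text{so that}\qquad \partial_tu_1-\partial_x^2u_1=-2g .
$$
For $t\le0$ put $(u_1,u_2,u_3)=(K,1,3)$ and $g=F=0$, and keep the formulas for $u_4$ and $u_5$.

By the method of images, for $\tau\le1$ the Neumann heat kernel satisfies $0\le k_\tau\le C\tau^{-1/2}$ and $\|\partial_xk_\tau(\cdot,x')\|_{L^2}\le C\tau^{-3/4}$. Also
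$$
k_\tau(x,x')=(4\pi\tau)^{-1/2}+O\big(1+|x-x'|^{1/2}\tau^{-3/4}\big)\qquad(|x|,|x'|\le1).
$$
Since $\|G_t\|_{L^1(\Omega)}\le Ct^{-1/2}$ and $\int_\Omega S=\kappa\|P\|_{L^1}t^{-7/8}$, we get
$$
|w|\le C,\qquad \|w_x\|_{L^2(\Omega)}\le Ct^{-1/4},\qquad 0\le b\le Ct^{-3/8},
$$
$$
b=c_1\kappa t^{-3/8}+O(t^{-1/4})\quad\text{for }|x|\le2\ell,
$$
with an absolute constant $c_1>0$. Fix $\kappa$ by $(2c_1\kappa)^2=P(y_*)$, and take $K=1+2\sup|w|$. For small $t_0$ and $0<t\le t_0$,
$$
u_1\ge1+b\ \text{ in }\Omega,\qquad \ell u_1^2=P(y_*)+O(t^{1/8})\ \text{ for }|x|\le2\ell. \tag{14}
$$

### Step 2: the dissipation is finite

The estimates above give
$$
\int_\Omega|\partial_xu_2^{1/12}|^2+\int_\Omega\frac{G_x^2}{1+b}\le Ct^{-7/8},\qquad \int_\Omega\frac{|\partial_xu_3|^2}{u_3}\le Ct^{-11/12},\qquad\int_\Omega w_x^2\le Ct^{-1/2}.
$$
Test the equation for $b$ with $\log(1+b)$. Since $\|b(t)\|_{L^1}\le Ct^{1/8}$ and $b\le Ct^{-3/8}$, there is no contribution from $t=0$, and
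$$
\iint\frac{b_x^2}{1+b}\le\iint S\log(1+b)<\infty .
$$
With (14), this shows $p\in L^2(\Omega\times(-t_0,t_0))$. Clearly $u\in L^\infty(-t_0,t_0;L^1)$.

### Step 3: the sources dissipate entropy

We claim that, for small $t_0$,
$$
g\log(u_2/u_1^2)+F\log u_3\le0. \tag{15}
$$
For $|y|\le1$, (13) and (14) give
$$
g\log\frac{u_2}{u_1^2}=-\tfrac34t^{-7/4}(yP)'\log\frac{\ell+P(y)}{\ell+P(y_*)}+O\big(t^{-13/8}|\log t|\big).
$$
The main term is nonpositive, and is at most $-ct^{-7/4}$ for $|y|\le\frac12$. Also $1\le\log u_3\le C|\log t|$, and
$$
F=-t^{-5/3}\Phi''-t^{-7/6}\big(\tfrac16\Phi+\tfrac34y\Phi'\big).
$$
So $|F|\le Ct^{-5/3}$ everywhere, and $F\le-\frac12t^{-5/3}\Phi''\le0$ for $|y|\ge\frac12$. Since $\frac74>\frac53>\frac{13}8$, (15) follows in each of three regions:

- For $|y|\le\frac12$, the term $-ct^{-7/4}$ dominates.
- For $\frac12\le|y|\le1$, we have $\Phi''\ge12$, and $F\log u_3$ absorbs the error term.
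- For $|y|\ge1$, we have $g=0$ and $F\le0$.

### Step 4: the reaction term

The species $u_4,u_5$ record the position $(x,t)$. For $z\in\mathbb R^5$ with $|2-z_4|<2t_0$, put $t=2-z_4$, $x=\arcsin(e^t(z_5-2))$ and
$$
\tilde f(z)=\big(1-\chi(z_1t^{1/4})\big)\,(-2g,\,g,\,F,\,0,\,0)(x,t)-(0,0,0,1,0).
$$
The first term is understood to be zero if $t\le0$ or $|e^t(z_5-2)|\ge1$. The function $\tilde f$ is $C^1$: the sources are $C^1$ for $t>0$ and vanish for $|x|\ge1$, while the prefactor vanishes near each point with $t=0$.

By (14), $u_1t^{1/4}\ge2$ on the supports of $g$ and $F$. Hence $\tilde f(u)=(-2g,g,F,-1,0)$.

Let $\Gamma\subset[\frac12,\infty)^5$ be the closure of the range of $u$. By (15) and continuity, $\sum_i\tilde f_i(z)\log z_i\le-\log z_4<0$ on $\Gamma$. So $\Gamma$ lies in the open set
$$
O=\Big\{z\in(0,\infty)^5:\ |2-z_4|<2t_0,\ \sum_i\tilde f_i(z)\log z_i<0\Big\}.
$$
Choose $\zeta\in C^\infty(\mathbb R^5;[0,1])$ equal to $1$ on $\Gamma$ and supported in $O$. Put $f=\zeta\tilde f$, extended by zero. Then $f$ is $C^1$ and vanishes on $\partial\mathbb R^5_+$, and $r\le0$. So (F1)–(F3) hold. Moreover $f_1+2f_2\equiv0$.

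### Step 5: conclusion

The function $u$ is a positive classical solution with no-flux boundary conditions, separately for $t\le0$ and for $t>0$. As $t\downarrow0$, $u(t)\to u(0)$ in measure, because $\ell\to0$ and $b,w\to0$ in $L^1(\Omega)$. Hence $\xi(u(t))\to\xi(u(0))$ in $L^1(\Omega)$ for every admissible $\xi$. By Step 2, all integrands in (R) are integrable across $t=0$.

Adding the identities on $[-t_0,0]$ and $[\tau,T]$ and letting $\tau\downarrow0$ shows that $u$ is a renormalised solution starting at time $-t_0$ from smooth positive data. Continue it beyond $t_0$ by Theorem 1(a).

At $t=0$ the mass $\int_\Omega(u_1+2u_2)$ jumps up by $2\|P\|_{L^1}$, so (M) fails. The entropy $\int_\Omega h(u(t))$ is bounded for $t\le0$, but tends to $+\infty$ as $t\downarrow0$ because $\int_\Omega u_2\log u_2$ does. Since $r\le0$, (E) fails for all $s<0<T$ with $T$ small. Shifting time by $t_0$ completes the proof. ∎
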